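# A short trace proof of the Krichever–Ilyina theorem on triangular reductions of the 2D Toda hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krichever and Ilyina showed that the 2D Toda flows on strictly lower-triangular periodic difference operators are Hamiltonian for two symplectic forms, defined by residues on the spectral curve. We give a short proof that uses formal series, linear algebra and the residue theorem for rational functions. The main step is to write the tangent vectors of a leaf as $AL-LB$, with finite difference operators $A,B$. One trace identity then shows that the second form is closed and gives its inverse. Nondegeneracy and all the Hamiltonians follow.

## 1. The theorem

### Operators

Fix $k\ge1$, put $N=k+1$, and let $n$ be coprime to $N$. Let $(T\psi)_i=\psi_{i+1}$. All coefficients of operators are complex $n$-periodic sequences, and $\langle\cdot\rangle$ is the mean over a period. The phase space $\mathcal L$ consists of the operators
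$$L=T^{-N}+\sum_{j=1}^k a^{(j)}T^{-j},\qquad a_i:=a^{(1)}_i\ne0 .$$
Its tangent vectors are the operators containing only $T^{-1},\dots,T^{-k}$. We write $\delta$ for the exterior derivative on $\mathcal L$ and its submanifolds, and use the convention $(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$.

We use three algebras: $\mathcal D$ (Laurent polynomials in $T$), $\mathcal D_-$ (Laurent series in $T$) and $\mathcal D_+$ (Laurent series in $T^{-1}$). For $R=\sum R_{[j]}T^j$, let $R_{>0}$ and $R_{\le0}$ be the truncations to the indicated powers. The functional $\operatorname{Tr}R=\langle R_{[0]}\rangle$ is cyclic on each algebra. The operator $L$ has different inverses in $\mathcal D_-$ and $\mathcal D_+$, so we write $\operatorname{Tr}_\pm$ when the algebra matters.

Restriction to sequences with $T^{-n}\psi=w\psi$ identifies $\mathcal D$ with $\mathrm{Mat}_n(\mathbb C[w,w^{-1}])$. Then $\mathcal D_-$ and $\mathcal D_+$ are the completions at $w=\infty$ and $w=0$, and $\operatorname{Tr}R$ is the constant term of $\frac1n\operatorname{tr}R(w)$. Since $\det T^{-1}=\pm w$ and $L=(1+O(T))T^{-N}=(a+O(T^{-1}))T^{-1}$, we have
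$$\Delta(w):=\det L(w)=\pm w^N+\dots\pm\rho^n w,\qquad \rho^n:=a_1\cdots a_n. \tag{1}$$

### Flows and Hamiltonians

We need one elementary fact.

> $(*)$ If $d$ is coprime to $n$, every periodic sequence can be written uniquely as $f_i-f_{i-d}+c$, with $f$ periodic, $f_0=0$ and $c$ constant.

Choose $\rho$ locally, and define a periodic sequence $g$ by $g_0=1$ and $a_i=\rho g_i/g_{i-1}$. Then $L=S_\pm E_\pm(T)S_\pm^{-1}$, where the series $E_\pm$ have constant coefficients and
$$S_-=1+\sum_{s\ge1}\xi^{(s)}T^s,\qquad E_-(z)=z^{-N}\Big(1+\sum_{s\ge1}e_sz^s\Big),$$
$$S_+=g\Big(1+\sum_{s\ge1}\eta^{(s)}T^{-s}\Big),\qquad E_+(z)=\rho z^{-1}\big(1+O(z^{-1})\big).$$
Indeed, the coefficient of $T^{s-N}$ in $LS_-=S_-E_-(T)$ expresses $\xi^{(s)}_i-\xi^{(s)}_{i-N}+e_s$ through earlier terms, so $(*)$ applies. For $S_+$, argue in the same way with $g^{-1}Lg=\rho T^{-1}+\cdots$ and $d=1$.

Applying $S_\pm$ to the sequence $(z^i)$ gives an eigenvector $\psi$ of $L(w)$, with $w=z^{-n}$, eigenvalue $E=E_\pm(z)$ and $\psi_0=1$. These are the Bloch solutions at the marked points $p_-$ (where $w=\infty$) and $p_+$ (where $w=0$). At $p_+$ we may also write $w$ as a series $w(E)=\rho^{-n}E^n(1+O(E))$.

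For $m\ge1$, the flows $\partial/\partial t_m^\pm$ of the hierarchy are $X_m^\pm=[L_m^\pm,L]$, where
$$L_m^-=(S_-T^{-m}S_-^{-1})_{\le0},\qquad L_m^+=(L^{-m})_{>0}\quad(\text{inverse taken in }\mathcal D_+).$$
Thus $L_m^-\psi=(z^{-m}+O(z))\psi$ at $p_-$ and $L_m^+\psi=(E^{-m}+O(1))\psi$ at $p_+$. This is the choice of times in [KI]. The Hamiltonians are
$$H^{(0)}_{m,-}=e_{m+N},\qquad H^{(1)}_{m,-}=\operatorname{res}_{z=0}z^{-m}\ln E_-(z)\,\frac{dz}z,$$
$$H^{(r)}_{m,+}=\frac1n\operatorname{res}_{E=0}E^{-m-r}\ln w(E)\,dE\qquad(r=0,1).$$
In the logarithms we omit the terms $-N\ln z$ and $n\ln E$, which do not depend on $L$.

### Forms and leaves

Let $\psi^*$ be the left eigenvector of $L(w)$ with eigenvalue $E$ and $\psi^*\psi=1$. The Krichever–Phong forms are
$$\omega_r=-\frac12\sum_p\operatorname{res}_p\,E^{-r}\,\psi^*\,\delta L\wedge\delta\psi\,\frac{dw}{nw}\qquad(r=0,1), \tag{2}$$
where $\delta$ is taken at fixed $w$. In [KI] the expression $\psi^*(\cdot)\,dw/(nw)$ is written $\langle\psi^+\cdot\rangle\,d\Omega$.

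The sum runs over $p_\pm$ and, when $r=1$, also over the points $p_\ell=(w_\ell,0)$, where the $w_\ell$ are the nonzero roots of $\Delta$. Differentiation at fixed $w$ presupposes that $w$ is a local coordinate at $p_\ell$, that is, that $0$ is a simple eigenvalue of $L(w_\ell)$. Call $L$ *regular* if this holds for all $\ell$. Then $E,\psi,\psi^*$ can be chosen holomorphic near $p_\ell$, and we allow any such choice.

Regularity is a Zariski open condition, and it permits multiple roots of $\Delta$. Every level set of $\Delta$ contains a regular operator, namely $T^{-1}\prod_\ell(T^{-1}-\lambda_\ell)^{\mu_\ell}$, where $\lambda_\ell^n=w_\ell$ and $\mu_\ell$ is the multiplicity of $w_\ell$.

A *leaf* $\Lambda_0$ is the smooth locus of a level set of $(e_1,\dots,e_k)$. A *leaf* $\Lambda_1$ is the smooth locus of a level set of $\Delta$ in the set of regular operators.

**Theorem** ([KI, Theorem 3.8], together with the assertion that the forms are symplectic). *For $r=0,1$, the form $\omega_r$ is closed and nondegenerate on every leaf $\Lambda_r$. For every $m\ge1$, the fields $X_m^\pm$ are tangent to $\Lambda_r$, and on $\Lambda_r$*
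$$\omega_r(X_m^\pm,\cdot)=\delta H^{(r)}_{m,\pm}.$$

### Previous work and what is new

The only earlier proof I know is that of [KI]. It follows the scheme of [KP] and rests on the spectral theory of [K1]. It uses the Baker–Akhiezer function and its dual on a curve of genus $k(n-1)/2$. Closedness comes from a Darboux formula, proved by local analysis at the poles of $\psi$ and at the branch points. Nondegeneracy relies in addition on the inverse spectral transform. A further residue calculation on the curve gives the Hamiltonians.

Related results are known in other settings.

- For meromorphic Lax matrices, the first Krichever–Phong form is a Kirillov–Kostant form [K2]. Soloviev [S] computes the second form for generic rational matrices by factoring them into elementary factors.
- Poisson brackets on other spaces of difference operators have been constructed by $R$-matrix theory and reduction [C, IM]. Marí Beffa [M] relates such brackets to presymplectic forms on polygons. For the quadratic bracket she deduces closedness from the Jacobi identity.

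What is new here is the proof, chiefly Section 4. It shows directly that $\omega_1$ is closed and is inverse to an explicit Adler map. It needs no function theory on the spectral curve, which may be singular. It also needs no spectral transform, factorization, Yang–Baxter equation or reduction theorem. No result of the cited papers is used.

Several ideas are classical. The dressing operators are those of [UT]. The trace and the maps $J_r$ below are difference versions of those in [A], with the usual Gelfand–Dickey constraint. Section 3 is the standard coadjoint orbit argument. The cubic trace in Section 4 is the Cartan 3-form, in the role familiar from [AMM].

## 2. Reduction to an inversion formula

### Residues at $p_\pm$ are traces

Near $p_\pm$ the eigenvalues $E_\pm(\epsilon z)$, $\epsilon^n=1$, of $L(w)$ are distinct. The normalized left eigenvector is therefore unique, and it is $\psi^*v=\langle z^{-i}(S_\pm^{-1}v)_i\rangle$. So for $R\in\mathcal D_\pm$ the series $\psi^*R\psi$ has constant term $\operatorname{Tr}(S_\pm^{-1}RS_\pm)=\operatorname{Tr}R$. Since $dw/(nw)=-dz/z$, this gives
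$$\operatorname{res}_{p_\pm}\psi^*R\psi\,\frac{dw}{nw}=\pm\operatorname{Tr}_\pm R. \tag{3}$$
For monomials $R$, these are the orthogonality relations that characterize $\psi^+d\Omega$ in [KI]. This confirms that (2) is the form used there.

Put $U_\pm=\delta S_\pm S_\pm^{-1}$, so that $\delta\psi=U_\pm\psi$. By (3), the contribution of $p_\pm$ to $\omega_r$ is
$$\mp\tfrac12\operatorname{Tr}_\pm(L^{-r}\delta L\wedge U_\pm). \tag{4}$$
Here $U_-=O(T)$ and $U_+=u+O(T^{-1})$, where $u_i:=\delta\ln g_i$.

Next put $P_m^-=S_-T^{-m}S_-^{-1}\in\mathcal D_-$ and $P_m^+=-L^{-m}\in\mathcal D_+$. Both commute with $L$, so for either sign
$$X_m^\pm=[(P_m^\pm)_{\le0},L].$$
Differentiating $L\psi=E\psi$ gives $\delta E=\psi^*\delta L\,\psi$. At $p_+$ the chain rule gives $(\delta\ln w)|_E\,dE=-(\delta E)|_w\,dw/w$. Hence (3) yields
$$\delta e_s=\operatorname{Tr}(S_-T^{N-s}S_-^{-1}\delta L),\qquad \delta H^{(r)}_{m,\pm}=\operatorname{Tr}_\pm(P_m^\pm L^{-r}\delta L). \tag{5}$$

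### The inversion formula

Call $V\in\mathcal D_\pm$ *admissible* if $(LV)_{[0]}=(VL)_{[0]}$. For such $V$ put
$$J_0V=[L,V_{>0}]_{\le0},$$
$$J_1V=(LV)_{\le0}L-L(VL)_{\le0}=L(VL)_{>0}-(LV)_{>0}L.$$
Both contain only $T^{-1},\dots,T^{-k}$. For $J_0$ this follows from admissibility, and for $J_1$ from comparing its two expressions.

Admissibility, $J_rV$ and the covector $Y\mapsto\operatorname{Tr}(VY)$ depend only on the coefficients of $T,\dots,T^N$ in $V$. So we may assume $V=\sum_{j=1}^Nv^{(j)}T^j$ whenever convenient.

**Every covector has an admissible representative.** Indeed, the covector prescribes exactly $v^{(1)},\dots,v^{(k)}$. The sequence $[L,V]_{[0]}$ has mean zero, and $v^{(N)}$ enters it as $v^{(N)}_{i-N}-v^{(N)}_i$. By $(*)$ we can choose $v^{(N)}$, polynomially in $L$, so that this sequence vanishes. The choice is unique up to a constant, which does not affect $J_rV$.

In particular, $J_rV$ extends to a polynomial vector field on $\mathcal L$. To show that it is tangent to the leaves, it is enough to show that it annihilates their defining functions. Its local flow then preserves each level set and its smooth locus.

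**Proposition.** *The form $\omega_r$ is closed on $\Lambda_r$. For admissible $V$, the vector $J_rV$ is tangent to $\Lambda_r$, and*
$$\omega_r(J_rV,Y)=\operatorname{Tr}(VY)\qquad\text{for all }Y\text{ tangent to }\Lambda_r. \tag{6}$$

*The Proposition implies the Theorem.* By (6), the map $X\mapsto\omega_r(X,\cdot)$ is onto the cotangent space of the leaf, so $\omega_r$ is nondegenerate. Let $P=P_m^\pm$ and $V=PL^{-r}$. This $V$ commutes with $L$, so it is admissible. Moreover
$$J_0P=J_1(PL^{-1})=[P_{\le0},L]=X_m^\pm .$$
Now (5) and (6) give $\omega_r(X_m^\pm,\cdot)=\delta H^{(r)}_{m,\pm}$. ∎

## 3. Proof of the Proposition for $r=0$

Take $V=\sum_{j=1}^Nv^{(j)}T^j$. If $R\in\mathcal D_-$ has only positive powers, then
$$\operatorname{Tr}(R\,J_0V)=\operatorname{Tr}(R[L,V])=\operatorname{Tr}(V[R,L]). \tag{7}$$
For $s\le k$ take $R=S_-T^{N-s}S_-^{-1}$, which commutes with $L$. By (5), $\delta e_s(J_0V)=0$. This proves tangency.

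Write $U=U_-$. In the identity $\delta L=[U,L]+S_-\delta E_-(T)S_-^{-1}$, the last term has no negative powers on $\Lambda_0$. So on $\Lambda_0$ we may replace $\delta L$ by $[U,L]$ when pairing it with positive powers of $T$.

In (4) the point $p_+$ contributes nothing, because $\delta L\wedge U_+$ has only negative powers. Therefore
$$\omega_0=\tfrac12\operatorname{Tr}(\delta L\wedge U)=-\operatorname{Tr}(L\,U\wedge U).$$
Since $\delta U=U\wedge U$, we get $\delta\operatorname{Tr}(LU)=2\omega_0-\omega_0=\omega_0$. So $\omega_0$ is closed.

Finally, $\omega_0(X,Y)=\operatorname{Tr}([U(X),L]\,U(Y))=\operatorname{Tr}(X\,U(Y))$. For $X=J_0V$, identity (7) turns this into $\operatorname{Tr}(V[U(Y),L])=\operatorname{Tr}(VY)$. ∎

## 4. Proof of the Proposition for $r=1$

Again take $V=\sum_{j=1}^Nv^{(j)}T^j$.

**Step 1: tangency.** The derivative of $\Delta$ along $J_1V$ is
$$\Delta\operatorname{tr}(L^{-1}J_1V)=\Delta\cdot\operatorname{tr}\big((LV)_{\le0}-(VL)_{\le0}\big).$$
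The last trace is a polynomial in $w$. By (1), the derivative has degree less than $\deg\Delta$. Hence it is zero.

**Step 2: the form as a trace.** From now on we work locally on $\Lambda_1$. By (1), $\rho$ is constant there, so $\delta\ln a_i=u_i-u_{i-1}$. Put $\theta=L^{-1}\delta L$. The inverse of $L$ begins with $T^N$ in $\mathcal D_-$ and with $Ta^{-1}$ in $\mathcal D_+$. Therefore
$$\begin{aligned}
&\text{in }\mathcal D_-:&&\theta=O(T),&&\delta L\,L^{-1}=O(T);\\
&\text{in }\mathcal D_+:&&\theta=(u_{i+1}-u_i)+O(T^{-1}),&&\delta L\,L^{-1}=(u_i-u_{i-1})+O(T^{-1}).
\end{aligned} \tag{8}$$

For a rational matrix $R(w)$, define
$$\tau(R)=\sum_{w\ne0,\infty}\operatorname{res}\,\operatorname{tr}R(w)\frac{dw}{nw}=\operatorname{Tr}_-R-\operatorname{Tr}_+R .$$
The second equality is the residue theorem. The functional $\tau$ is cyclic and **vanishes on $\mathcal D$**.

We claim that there are $\mathcal D$-valued 1-forms $A,B$ such that
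$$\delta L=AL-LB,\qquad 2\omega_1=\langle u_i\wedge u_{i+1}\rangle-\tau(\theta\wedge B). \tag{9}$$

Near $w_\ell$ the eigenvalue $E$ is simple and the other eigenvalues are nonzero. So $\Delta$ is $E$ times a unit, and
$$L^{-1}=E^{-1}\psi\psi^*+\text{holomorphic}. \tag{10}$$
Write $\equiv$ for congruence modulo $E$ of holomorphic germs at $w_\ell$. From $\delta\Delta=0$ we get $\delta E\equiv0$.

By Hermite interpolation, choose a matrix polynomial $B(w)$ of degree less than $k$ with $B\equiv\delta\psi\,\psi^*$ at every $w_\ell$. The nodes and their multiplicities are constant on the leaf, so $B$ is a holomorphic 1-form. Then $B\psi\equiv\delta\psi$, and
$$(\delta L+LB)\psi\equiv\delta(L\psi)=\delta(E\psi)\equiv0 .$$
By (10), $A:=(\delta L+LB)L^{-1}$ has no pole at any $w_\ell$, so it takes values in $\mathcal D$.

Also by (10), $\operatorname{tr}(\theta\wedge B)$ and $E^{-1}\psi^*\delta L\wedge\delta\psi$ have the same principal part at $w_\ell$. So the points $p_\ell$ together contribute $-\tau(\theta\wedge B)$ to $2\omega_1$. By (4) and (8), $p_-$ contributes $0$, and $p_+$ contributes $-\langle(u_{i+1}-u_i)\wedge u_i\rangle=\langle u_i\wedge u_{i+1}\rangle$. This proves (9).

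**Step 3: the key identity.** Suppose that $X=A_1L-LB_1$ and $Y=A_2L-LB_2$ with $A_j,B_j\in\mathcal D$. Since $\tau$ is cyclic and vanishes on $\mathcal D$,
$$\tau(L^{-1}XB_2)=\tau(LB_2L^{-1}A_1)=\tau\big((A_2-YL^{-1})A_1\big)=-\tau(YL^{-1}A_1). \tag{11}$$
In particular, the left side does not depend on which pair $(A_2,B_2)$ is used to write $Y$, and it vanishes if $Y=0$.

**Step 4: closedness.** We omit wedge signs between operator-valued forms. Applying $\delta$ to $\delta L=AL-LB$ gives
$$(\delta A-A^2)L-L(\delta B-B^2)=0 .$$
By the last sentence of Step 3, $\tau(\theta\,\delta B)=\tau(\theta B^2)$. We also have $\delta\theta=-\theta^2$ and $\theta+B=L^{-1}AL$. The trace of a product of three 1-forms is invariant under cyclic permutations, so
$$-\delta\,\tau(\theta B)=\tau(\theta^2B+\theta B^2)=\tfrac13\,\tau(A^3-B^3-\theta^3)=-\tfrac13\,\tau(\theta^3).$$
By (8), $\operatorname{Tr}_-\theta^3=0$. Also $\operatorname{Tr}_+\theta^3=0$, since it is a mean of wedge cubes of scalar 1-forms. Thus $\tau(\theta B)$ is closed. Each $u_i=\delta\ln g_i$ is closed too, so $\omega_1$ is closed by (9).

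**Step 5: inversion.** Let $X=J_1V$ and $b=(LV)_{[0]}=(VL)_{[0]}$. By Step 3,
$$\begin{aligned}
-\tau(\theta\wedge B)(X,Y)&=-\tau\big(L^{-1}X\,B(Y)\big)+\tau\big(L^{-1}Y\,B(X)\big)\\
&=\tau\big(YL^{-1}(LV)_{\le0}\big)+\tau\big(L^{-1}Y(VL)_{\le0}\big).
\end{aligned}$$
We evaluate $\tau=\operatorname{Tr}_--\operatorname{Tr}_+$ using (8). In $\mathcal D_-$ the truncations can be dropped, and each of the two terms gives $\operatorname{Tr}(VY)$. In $\mathcal D_+$ only the coefficients of $T^0$ matter, and the two terms together give $\langle b_i\,(u_{i+1}-u_{i-1})(Y)\rangle$. Substituting in (9),
$$2\omega_1(X,Y)=2\operatorname{Tr}(VY)+\big\langle\,(u_i(X)-b_i)\,(u_{i+1}(Y)-u_{i-1}(Y))\,\big\rangle .$$

The coefficient of $T^{-1}$ in $J_1V$ is $a_i(b_i-b_{i-1})$. Hence $u_i(X)-u_{i-1}(X)=b_i-b_{i-1}$, so $u_i(X)-b_i$ does not depend on $i$. The last mean therefore vanishes, and (6) follows. ∎

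This completes the proof of the Theorem.

## 5. Two complements

The Poisson formulation and the explicit formula of [KI] follow quickly.

### The Poisson structures

The maps $J_0$ and $J_1$ send covectors to vectors and are polynomial in $L$. On a dense open subset of $\mathcal L$ the leaves $\Lambda_r$ form a foliation, and by the Proposition $J_r$ is the inverse of a symplectic form on each leaf. So $J_r$ is skew and satisfies the Jacobi identity on that subset, and hence everywhere.

Thus $J_0$ and $J_1$ are Poisson structures on all of $\mathcal L$. By Section 2,
$$X_m^\pm=J_0\,\delta H^{(0)}_{m,\pm}=J_1\,\delta H^{(1)}_{m,\pm}$$
at every point of $\mathcal L$, regular or not.

### The local formula [KI, Theorem 4.3]

Let $L$ be regular with $k$ distinct roots $w_\ell$. Put $\phi_i=(\psi_i(p_\ell))_{\ell=1}^k\in\mathbb C^k$, and let $W_i$ be the determinant $|\phi_{i-1},\dots,\phi_{i-k}|$. The sequences $\psi(p_\ell)$ have distinct multipliers, so they form a basis of solutions of the order $k$ recurrence $L\phi=0$. Hence $W_i\ne0$.

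Conversely, $k$ Bloch sequences with distinct multipliers and all $W_i\neq0$ determine $L$ by Cramer's rule. So such sequences, up to scaling and order, parametrize an open subset of $\mathcal L$.

Cramer's rule gives $a_i=(-1)^kW_{i-1}/W_i$. Thus $a_i=e^{\varphi_i-\varphi_{i-1}}$, where $e^{-\varphi_i}:=(-1)^{ik}W_i$. We claim that on $\Lambda_1$
$$\omega_1=\frac12\Big\langle\delta\varphi_{i-1}\wedge\delta\varphi_i-\frac1{W_{i-1}}\sum_{j=1}^k\delta a_i^{(j)}\wedge|\phi_{i-2},\dots,\phi_{i-k},\delta\phi_{i-j}|\Big\rangle. \tag{12}$$

Since $\delta\varphi_i-u_i$ does not depend on $i$, the first term agrees with the first term of (9). For the second, let $K$ be the inverse of $L$ in $\mathcal D_-$ minus its inverse in $\mathcal D_+$, viewed as a bi-infinite matrix. Then $LK=0$, $K_{i-j,i}=0$ for $2\le j\le k$, and $K_{i-N,i}=1$. These conditions determine each column:
$$K_{s,i}=|\phi_{i-2},\dots,\phi_{i-k},\phi_s|/W_{i-1}.$$
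Now $B\phi=\delta\phi$ by Step 2, and
$$\tau(\theta\wedge B)=\tau(\delta L\wedge BL^{-1})=\Big\langle\sum_j\delta a_i^{(j)}\wedge(BK)_{i-j,i}\Big\rangle .$$
So (9) gives (12).

Finally, the first dressing equation and (3) give the Hamiltonians of the two basic flows, with $a^{(N)}=1$:
$$H^{(1)}_{1,-}=e_1=\langle a^{(k)}\rangle,\qquad H^{(1)}_{1,+}=\operatorname{res}_{p_+}E^{-1}\frac{dw}{nw}=\operatorname{Tr}_+L^{-1}=-\big\langle a_i^{(2)}e^{\varphi_{i-2}-\varphi_i}\big\rangle .$$

## References

[A] M. Adler, *On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg–de Vries type equations*, Invent. Math. 50 (1979), 219–248.

[AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998), 445–495.

[C] G. Carlet, *The Hamiltonian structures of the two-dimensional Toda lattice and R-matrices*, arXiv:math-ph/0403049.

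[IM] A. Izosimov, G. Marí Beffa, *What is a lattice W-algebra?*, arXiv:2206.14757.

[K1] I. Krichever, *Commuting difference operators and the combinatorial Gale transform*, arXiv:1403.4629.

[K2] I. Krichever, *Vector bundles and Lax equations on algebraic curves*, Comm. Math. Phys. 229 (2002), 229–269.

[KI] I. Krichever, A. Ilyina, *Triangular reductions of 2D Toda hierarchy*, arXiv:1609.05120; Funct. Anal. Appl. 51 (2017), 48–65. Theorem numbers refer to the arXiv version.

[KP] I. Krichever, D. H. Phong, *Symplectic forms in the theory of solitons*, arXiv:hep-th/9708170.

[M] G. Marí Beffa, *$W_m$-algebras and fractional powers of difference operators*, arXiv:2309.09932.

[S] F. Soloviev, *Quadratic algebras and integrable chains*, arXiv:0811.3784.

[UT] K. Ueno, K. Takasaki, *Toda lattice hierarchy*, Adv. Stud. Pure Math. 4 (1984), 1–95.
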